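\documentclass[notitlepage,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\begin{document}

\title{Branches of waves in coupled pendula and Newton's cradle without non-resonance conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ring of coupled oscillators is known to have one global branch of traveling waves and two of standing waves for each wave number, provided that the frequency is non-resonant and the coupling has a linear part. We remove the first restriction for analytic potentials and the second for convex couplings. This covers the coupled pendula at all parameters and Newton's cradle. Examples show that neither analyticity nor convexity can be replaced by smoothness, and that the branches can be bounded.
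\end{abstract}

Pendula joined by springs, the beads of Newton's cradle, and the Fermi-Pasta-Ulam (FPU) and Toda lattices all obey equations of the form
\begin{equation}\label{Ec}
-\ddot q_j=U'(q_j)+W'(q_j-q_{j-1})-W'(q_{j+1}-q_j),\qquad q_{j+n}=q_j .
\end{equation}
We take $U,W\in C^2(\mathbb R)$ and place a homogeneous equilibrium at the origin, so that $U,U',W,W'$ vanish at $0$. The hanging and the inverted pendula have $U=\pm\omega^2(1-\cos x)$ and $W=x^2/2$. The cradle has $U=\omega^2(1-\cos x)$ and the Hertz potential $W=\frac25\max(-x,0)^{5/2}$. Throughout the paper one of $U,W$ is assumed even, which gives the ring a reflection symmetry. The squares of the normal frequencies are
\[
\lambda_k=\nu_k^2=U''(0)+2W''(0)(1-c_k),\qquad c_k=\cos(2\pi k/n).
\]

Garc\'ia-Azpeitia \cite{GA} proves that three global branches, with isotropy groups $T_k$, $S_k$ and $\widetilde S_k$, bifurcate at $\nu_k>0$ for $1\le k<n/2$. His theorem needs an invertible Hessian, $W''(0)\neq0$, and the non-resonance condition $l\nu_k\neq\nu_m$ for $l\geq2$. At a resonance it gives only the waves of the higher frequency. For $W''(0)=0$ he states a local multiplicity result, which gives no continua.

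Two general methods apply at resonances. Equivariant gradient degree gives global continua \cite{BHK,DKLW}. By itself, it does not distinguish a new wave from a faster one traversed several times, nor two branches with the same symmetry. Theorems of Weinstein--Moser type \cite{We,Mo,MRS} count orbits on small energy levels, but give no branches. For the lattices (\ref{Ec}), resonant normal forms are studied in \cite{Ri,Ch}, standing waves with weak linear coupling in \cite{MJKA}, and an amplitude equation for the cradle in \cite{Ja}. We prove the following results.

\emph{Theorem \ref{T1}.} Let $W''(0)\neq0$ and let the Hessian be invertible on the symmetric constants. For every $\nu_k>0$, resonant or not, each of the three groups is the exact isotropy group of solutions of every small amplitude, with minimal periods tending to $2\pi/\nu_k$. For analytic potentials there is an arc of such solutions, and it lies on a global continuum.

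The reason is arithmetic. Among functions with the symmetry of the wave, the only possible resonances are $1:l$ and $1:l:l'$ with $l'^2=2l^2-1$.

\emph{Theorem \ref{T2}.} Let $W''(0)=0<U''(0)$, with $W$ convex or concave and not identically zero near $0$. Although all the frequencies coincide, there are three global branches for every $k$. The standing waves are distinguished by their $2k$ sign changes, which persist up to an amplitude independent of $n$ and $k$.

\emph{Theorem \ref{T3}.} The arc in Theorem \ref{T1} need not exist for $C^\infty$ potentials, and Theorem \ref{T2} fails for general $C^\infty$ couplings. For polynomial potentials, a non-resonant branch can be bounded.

Thus the extension of \cite{GA} to all smooth potentials is false. We do not treat $\nu_k=0$, which is the case of free beads. Also, the strongest form of the global property is left open in one degenerate situation, described in Theorem \ref{T1}(c).

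Section 1 classifies the resonances and reduces the problem to a sphere. Section 2 proves the bifurcation theorems and Section 3 gives the counterexamples. Section 4 treats the pendula, the FPU and Toda lattices, and the cradle. The appendix contains a fact about cosines.

\section{Setting up the problem}

Put $V(x)=\sum_j[U(x_j)+W(x_j-x_{j-1})]$, $q(t)=x(\nu t)$ and $\lambda=\nu^2$. We look for $2\pi$-periodic solutions of
\begin{equation}\label{eq}
-\lambda\ddot x=\nabla V(x).
\end{equation}

\subsection{Isotropy groups}

Let $\Gamma$ be generated by the shift $(\zeta x)_j=x_{j+1}$ and by
\[
(\kappa_+x)_j=x_{-j}\ \text{ if $W$ is even},\qquad
(\kappa_-x)_j=-x_{-j}\ \text{ if $U$ is even}.
\]
Equation (\ref{eq}) is equivariant under $G=\Gamma\times O(2)$, where $O(2)$ acts by $t\mapsto\pm t+s$. The reflection $\kappa_+$ is used in \cite{GA} for all potentials. For the Hertz and Toda chains it must be replaced by $\kappa_-$; see Section 4.3.

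\begin{definition}
Let $1\le k<n/2$, $\theta=2\pi k/n$ and $\bar n=n/\gcd(k,n)$. The groups $T_k$, $S_k$ and $\widetilde S_k$ are the isotropy groups in $G$ of the linear waves
\[
\cos(t+j\theta),\qquad \cos j\theta\cos t,\qquad
\begin{cases}\sin j\theta\cos t&(\bar n\text{ odd}),\\
\cos((j+\frac12)\theta)\cos t&(\bar n\text{ even}).\end{cases}
\]
\end{definition}

For even $W$ these are the symmetries of \cite{GA}, up to conjugacy. If $U$ is also even, they include in addition $x(t+\pi)=-x(t)$.

Fix one of the waves $\phi$ and its group $H$. Let $X$ be the fixed point space of $H$ in $H^1_{2\pi}(\mathbb R^n)$. Its elements are $\bar n$-periodic in $j$, so in the proofs we may assume that $\gcd(k,n)=1$ and $n\geq3$. A function with isotropy group exactly $H$ has minimal period $2\pi$. We use the condition
\begin{equation}\tag{I}
D^2V(0)\text{ is injective on the constant functions in }X .
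\end{equation}
It holds if $D^2V(0)$ is invertible, and also if both potentials are even. It cannot be omitted: for $U=x^3$, summing and integrating (\ref{eq}) gives $x=0$.

The space $X$ is the orthogonal sum of the modes $X_{m,l}$, $0\le m\le n/2$, $l\geq0$. These consist of the functions in $X$ with wave number $\pm m$ in $j$ and harmonic $\pm l$ in $t$. An element of $G$ that fixes $x$ fixes each of its components.

\begin{proposition}\label{modes}
(a) We have $\dim X_{m,l}\le1$. If $X_{m,l}\neq0$, then $m\equiv l\pmod 2$ when $n$ is even, and $m\equiv\pm lk\pmod n$ when $H=T_k$.

(b) Let $H\neq T_k$ and $\xi\cos lt\in X$ with $l$ odd. Suppose that $\zeta^i\xi=\pm\xi$ only when $n\mid 2i$. If $g\in G$ fixes $\xi\cos lt$ and acts on time with $s\in\pi\mathbb Z$, then $g\in H$.
\end{proposition}

\begin{proof}
(a) For $T_k$ we have $x_j=u(t+j\theta)$, where $u(-t)=u(t)$ or $u(\pi-t)=-u(t)$. This leaves at most one function for each $l$, with wave number $\pm lk$. For the other groups $x$ is even in $t$, and $H$ contains a spatial reflection combined with a time shift by $0$ or $\pi$. The coefficient of $\cos lt$ then lies in an eigenspace of this reflection, which has dimension at most one in each wave number. If $n$ is even, then $k$ is odd and $(\zeta^{n/2},\pi)\in H$. This gives the parity condition.

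(b) After multiplying $g$ by elements of $H$, its spatial part is a shift $\zeta^i$, and so $n\mid2i$. Using $(\zeta^{n/2},\pi)$ if necessary, we make the spatial part trivial. Since $l$ is odd, we then have $s\in2\pi\mathbb Z$, so $g\in H$.
\end{proof}

\subsection{Linearization}

Assume $\lambda_k>0$ and (I). The kernel $N$ of $-\lambda_k\partial_t^2-D^2V(0)$ in $X$ is the sum of the modes with $\lambda_m=l^2\lambda_k$. It contains $\phi$ and no nonzero constant. Put $d=\dim N$.

\begin{proposition}\label{res}
If $W''(0)\neq0$, then $d\le3$, and the modes of $N$ other than $\phi$ have harmonics $l\geq2$. If $d=3$, then $H\neq T_k$, $4\mid n$, and these modes are
\[
X_{n/4,\,l}\quad\text{and}\quad X_{n/2-k,\,l'},\qquad l'^2=2l^2-1 .
\]
In particular, $l$ and $l'$ are odd and coprime.
\end{proposition}

\begin{proof}
The $\lambda_m$ are distinct, so $l=1$ forces $m=k$. Let $(m,l)$ and $(m',l')$ be two further modes. Then $c_k,c_m,c_{m'}$ are distinct and
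\begin{equation}\label{aff}
(l'^2-1)(c_m-c_k)=(l^2-1)(c_{m'}-c_k).
\end{equation}

If $c_k$ is rational, then $k=1$ and $n\in\{3,4,6\}$. Since $c_m$ and $c_{m'}$ lie on the same side of $c_k$, we may take $n=6$, $m=2$, $m'=3$. Then $2(l'^2-1)=3(l^2-1)$. This is impossible, because $l$ is even by Proposition \ref{modes}.

So $c_k$ is irrational, and Proposition \ref{cos} in the appendix gives $\{c_m,c_{m'}\}=\{0,-c_k\}$. This determines the pair $\{m,m'\}$, whence $d=3$. With $m=n/4$, equation (\ref{aff}) reads $l'^2=2l^2-1$. Thus $l,l'$ are odd and coprime, and $n/4$ is odd by parity. For $H=T_k$ we would have $l\equiv0$ and $l'\equiv\pm1$ modulo $n/4$. Then $n/4$ divides $2$, so $n=4$ and $c_k$ is rational, a contradiction.
\end{proof}

The case $d=3$ does occur. The pendula with $n=28$ and $\omega^2=\frac{25}{12}\cos\frac{\pi}{14}-2$ have $\nu_1:\nu_7:\nu_{13}=1:5:7$.

\subsection{Global branches}

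Equation (\ref{eq}) reads $x=K(x,\lambda)$, with the compact map $K=(1-\partial_t^2)^{-1}(x+\lambda^{-1}\nabla V(x))$. Hence the set $\cS\subset X\times(0,\infty)$ of solutions with $x\neq0$ is locally compact. We call a subset \emph{unbounded} if $\|x\|+\lambda+1/\lambda$ is unbounded on it. Let $p=(0,\lambda_k)$, and call $r(x)=\|\dot x\|_{L^2}$ the \emph{amplitude} of $x$.

Fix a small ball around $p$. For solutions in this ball, the mean of (\ref{eq}) and (I) give $\|x\|\le Cr(x)$. Moreover $\lambda\to\lambda_k$ as $r(x)\to0$, because the linearization is invertible for nearby $\lambda\neq\lambda_k$. Let $\cN$ be the part of $\cS$ in the ball with $r(x)<r_0$, where $r_0$ is small. Its slices $\cN_r$ of amplitude $r$ are compact and tend to $p$.

\begin{definition}
A \emph{local family} is an open and closed subset $\cE$ of $\cN$. A \emph{global branch} through $\cE$ is a connected component $\cC$ of $\cS$ such that $\cC\cap\cE$ accumulates at $p$ and $\cC\setminus\cE$ is not compact.
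\end{definition}

So a global branch is unbounded, or returns to the equilibrium outside $\cE$. For $\cE=\cN$ this is the alternative of \cite{Ra,GA}. Since $p\notin\cS$, a branch does not become global merely by sharing the point $p$ with another one.

Let $\deg\cE$ be the Leray--Schauder degree of
\[
(x,\lambda)\mapsto\big(x-K(x,\lambda),\ r(x)^2-r^2\big)
\]
on an isolating neighborhood of the slice $\cE_r$. It does not depend on $r$.

\begin{proposition}\label{glob}
If $\deg\cE\neq0$, there is a global branch through $\cE$.
\end{proposition}

\begin{proof}
Attach $p$ to $\cS$, with neighborhoods $\{p\}\cup(\cE\cap\{r<\varepsilon\})$, and compactify the resulting space by a point $\infty$. Suppose that an open and closed set $A$ contains $p$ but not $\infty$. It contains no constant solution, since these lie on noncompact lines $\{x\}\times(0,\infty)$. By compactness, its slices equal $\cE_r$ for small $r$ and are empty for large $r$. Homotopy invariance gives $\deg\cE=0$, a contradiction.

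If two points of a compact metric space are not separated by an open and closed set, then some connected subset of their complement has both in its closure \cite{Al}. The component of $\cS$ containing this subset is the branch.
\end{proof}

\subsection{Lyapunov-Schmidt reduction}

The following reduction to the sphere $\Sigma=\{e\in N:r(e)=1\}$ is classical \cite{Bo,Mo}.

\begin{proposition}\label{red}
For small $r>0$ there is a $C^1$ function $g_r$ on $\Sigma$ whose critical points $e$ correspond bijectively to $\cN_r$. The correspondence is continuous in $(r,e)$, and the $N$-component of the solution is a positive multiple of $e$. If $U,W$ are analytic near $0$, then $g_r(e)$ is analytic in $(r,e)$ near $r=0$.

If $d=1$, then $\deg\cN=\pm2$. If $d\geq2$, the degree of a local family is, up to sign, the index of $\nabla g_r$ on the corresponding critical set.
\end{proposition}

\begin{proof}
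The solutions $x=ry$ of amplitude $r$ are the critical points of
\[
\Psi_r(y,\lambda)=\frac\lambda2\big(\|\dot y\|_{L^2}^2-1\big)-r^{-2}\int_0^{2\pi}V(ry)\,dt .
\]
Write $y=se+v$ with $s>0$, $e\in\Sigma$ and $v\perp N$. As $r\to0$, $\Psi_r$ converges in $C^2$ on bounded sets to
\[
\Psi_0=\tfrac12(\lambda-\lambda_k)s^2-\tfrac12\lambda
+\tfrac12\big\langle(-\lambda\partial_t^2-D^2V(0))v,v\big\rangle .
\]
In the variables $(s,\lambda,v)$, the point $(1,\lambda_k,0)$ is a nondegenerate critical point of $\Psi_0$. For each $e$, the implicit function theorem gives a unique nearby critical point of $\Psi_r$ in these variables. Let $g_r(e)$ be its critical value. The dependence on $(r,e)$ is analytic if the potentials are.

On $\cN_r$ the function $y$ is bounded and $\lambda\to\lambda_k$, so the equation gives $v\to0$ and $s\to1$. Hence the critical points of $g_r$ give all of $\cN_r$.

The map defining the degree is $\nabla\Psi_r$ up to positive factors. Eliminating the nondegenerate variables multiplies the degree by $(-1)^\mu$, where their Morse index $\mu$ is independent of $e$. This proves the last two claims.
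\end{proof}

Propositions \ref{glob} and \ref{red} hold, with the same proofs, in the subspace $X^l$ of $2\pi/l$-periodic functions in $X$, provided that it meets $N$ nontrivially.

\section{Main results: Bifurcation theorems}

\subsection{Coupled pendula}

\begin{theorem}\label{T1}
Let $1\le k<n/2$ and $H\in\{T_k,S_k,\widetilde S_k\}$. Assume $W''(0)\neq0$, $\lambda_k>0$ and (I).

(a) For every small $r>0$, $\cN_r$ contains a solution with isotropy group exactly $H$.

(b) Suppose that $d=1$, or that $U,W$ are analytic near $0$. Then an arc of such solutions emanates from $p$. The component of $p$ in $\overline{\cS}$ contains this arc, and is unbounded or contains another bifurcation point.

(c) The arc in (b) can be chosen in a local family and on a global branch through that family, except possibly when $d=3$ and $\cN_r$ is infinite for all small $r$.
\end{theorem}

\begin{proof}
A solution in $X$ with nonzero $\phi$-component has isotropy group exactly $H$. So for $d=1$ everything follows from Propositions \ref{glob} and \ref{red}. Let $d\geq2$.

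\emph{Short waves.} For each harmonic $l>1$ of $N$, let $\pm e_l\in\Sigma$ be the points in its mode. We call them short. By Proposition \ref{res}, $N\cap X^l=\mathbb Re_l$. The reduction in $X^l$ gives two arcs of solutions, so $\pm e_l$ are critical points of $g_r$.

On $2\pi/l$-periodic functions, the time shift by $\pi/l$ commutes with $G$. It therefore preserves $X^l$ and $\Psi_r$, and it exchanges the two arcs. Hence
\begin{equation}\label{equal}
g_r(e_l)=g_r(-e_l).
\end{equation}
By Proposition \ref{glob} in $X^l$ and this symmetry, each short arc lies on a connected subset of $\cS$ that is unbounded or reaches another bifurcation point.

\emph{Every other critical point has isotropy group $H$.} Only the case $d=3$ with zero $\phi$-component needs proof. Then the solution has two nonzero components $\xi\cos lt$ and $\xi'\cos l't$. A symmetry of it has $ls,l's\in\pi\mathbb Z$, so $s\in\pi\mathbb Z$. The wave number $n/2-k$ of $\xi'$ is coprime to $n$, and Proposition \ref{modes}(b) applies.

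(a) If $d=2$, then (\ref{equal}) and Rolle's theorem give a critical point strictly between $e_l$ and $-e_l$. If $d=3$, all harmonics of $N$ are odd, so the time shift by $\pi$ shows that $g_r$ is even. A function on $\mathbb{RP}^2$ has at least three critical points, by the Lusternik--Schnirelmann theorem. Only two of them are short.

(b) The set $Z=\{(r,e):0<r<r_0,\ \nabla g_r(e)=0\}$ is semianalytic, and remains so when the short points are removed. By (a), the curve selection lemma \cite{DM} gives the arc. The alternative holds because the component of $p$ contains the short branches.

(c) By the triviality theorem for subanalytic sets \cite{DM}, $Z$ is a trivial bundle over $(0,r_0)$ when $r_0$ is small. Suppose that its fibers are finite. Then $\cN$ is a finite union of disjoint arcs, each of which is a local family. By Proposition \ref{glob}, it suffices to find a critical point of nonzero index that is not short.

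For $d=2$, (\ref{equal}) gives an extremum strictly between $\pm e_l$, and its index is $\pm1$. For $d=3$, a maximum and a minimum on $\mathbb{RP}^2$ both have index $1$. If both are short, the indices of the other critical points add up to $\chi(\mathbb{RP}^2)-2=-1$. In either case the required point exists.

If the fibers are infinite and $d=2$, then $g_r$ is constant by analyticity. So $\cN$ is connected and contains the short arcs, and its component is a global branch through $\cN$.
\end{proof}

\subsection{Newton's cradle}

When $W''(0)=0$, the kernel contains all standing waves of the given symmetry, so symmetry no longer separates the branches. We separate them by a nodal property, as is done for Sturm--Liouville problems in \cite{Ra}. The difficulty is that neighboring oscillators may have amplitudes of very different orders. The higher harmonics must therefore be controlled bond by bond.

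For an even $2\pi$-periodic function $u$, put
\[
Pu=\frac1\pi\int_0^{2\pi}u\cos t\,dt,\qquad Qu=u-(Pu)\cos t .
\]
Fourier series show that
\begin{equation}\label{lin}
-\ddot u-u=f\quad\Longrightarrow\quad Pf=0,\quad\|Qu\|_\infty\le C\|f\|_{L^1}.
\end{equation}
In this section $c$ and $C$ denote positive absolute constants.

\begin{proposition}\label{nodal}
There is an absolute constant $\eta\in(0,1)$ with the following property. Let $h,w$ vanish at $0$ and be $\eta$-Lipschitz on $[-2\delta,2\delta]$. Let $w$ be monotone there, with $w(s)\neq w(-s)$ for $s\neq0$. Suppose that $x\neq0$ is an even $2\pi$-periodic solution of
\begin{equation}\label{site}
-\ddot x_j-x_j=h(x_j)+w(x_j-x_{j-1})-w(x_{j+1}-x_j)
\end{equation}
with $\|x\|_\infty\le\delta$, and put $a_j=Px_j$. Then $a_j=0$ implies $a_{j-1}a_{j+1}<0$.
\end{proposition}

\begin{proof}
Put
\[
b_j=x_j-x_{j-1},\quad F_j=w(b_j),\quad\rho_j=\|b_j\|_\infty,\quad f_j=\|F_j\|_{L^1},\quad p_j=PF_j .
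\]
Then $|p_j|\le f_j\le2\pi\eta\rho_j$. Call the bond $j$ \emph{good} if $\|Qb_j\|_\infty\le|Pb_j|/60$, and \emph{bad} otherwise. Let $\sigma=1$ if $w$ is nondecreasing and $\sigma=-1$ otherwise.

\emph{Step 1. A good bond has $|p_j|\geq cf_j$, and $\sigma p_jPb_j>0$ unless $b_j=0$.}
Let $b_j\neq0$. Changing the sign of $w$ and shifting time by $\pi$ if necessary, we may assume $\sigma=1$ and $\beta=Pb_j>0$. Put $M=w(\beta/2)-w(-\beta/2)>0$, and let $L$ be the integral of $|F_j|$ over $\{|\cos t|>1/4\}$.

Where $\pm\cos t\geq3/4$ we have $\pm b_j\geq\beta/2$. Each of these two sets has length greater than one, so $L\geq M$. Where $|\cos t|\le1/4$ we have $|F_j|\le M$, so $f_j\le L+2\pi M\le8L$. Finally, $F_j\cos t\geq0$ where $|\cos t|\geq1/60$. Hence
\[
\pi p_j\geq L/4-2\pi M/60\geq L/8>0 .
\]

\emph{Step 2. No two adjacent bonds are bad.}
Subtracting consecutive equations gives
\[
-\ddot b_j-b_j=[h(x_j)-h(x_{j-1})+2F_j]-F_{j-1}-F_{j+1},
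\]
where the bracket is bounded by $3\eta\rho_j$. A bad bond has $\rho_j\le61\|Qb_j\|_\infty$. So for small $\eta$, (\ref{lin}) gives
\begin{align}
|p_{j-1}+p_{j+1}|&\le C\eta\rho_j&&\text{for all }j,\label{A}\\
0<\rho_j&\le C(f_{j-1}+f_{j+1})&&\text{for bad }j.\label{B}
\end{align}
Among the bad bonds with a bad neighbor, choose $j$ with $\rho_j$ largest. Say that $j-1$ is bad; the other case is symmetric. Then $f_{j-1}\le2\pi\eta\rho_j$, and (\ref{B}) gives $\rho_j\le Cf_{j+1}\le C\eta\rho_{j+1}$. Thus $\rho_{j+1}>\rho_j$, so $j+1$ is good. Step 1 and (\ref{A}) now give $f_{j+1}\le C\eta\rho_j$. Hence $\rho_j\le C\eta\rho_j$, a contradiction.

\emph{Step 3. If $a_j=0$, then the bonds $j$ and $j+1$ are good.}
Here $x_j=Qx_j$. So (\ref{lin}) and (\ref{site}) give $\|x_j\|_\infty\le C(f_j+f_{j+1})$, and then
\begin{equation}\label{C}
|p_j-p_{j+1}|=|Ph(x_j)|\le C\eta(f_j+f_{j+1}).
\end{equation}
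Suppose that $j$ is bad; the case of $j+1$ is symmetric. Both its neighbors are good, so (\ref{A}) gives $f_{j-1}\le C(f_{j+1}+\eta\rho_j)$. By (\ref{B}), $0<\rho_j\le Cf_{j+1}$, and hence $f_j\le C\eta f_{j+1}$. Now (\ref{C}) gives $cf_{j+1}\le|p_{j+1}|\le C\eta f_{j+1}$, a contradiction.

\emph{Step 4.} Let $a_j=0$. If $p_jp_{j+1}\le0$, then
\[
|p_j-p_{j+1}|=|p_j|+|p_{j+1}|\geq c(f_j+f_{j+1}).
\]
By (\ref{C}) we get $f_j=f_{j+1}=0$, so $x_j=0$ and, by Step 1, $b_{j+1}=0$. Thus $a_{j+1}=p_{j+1}=0$, and the same argument applies at $j+1$. By induction $x=0$, which is excluded. Therefore $p_jp_{j+1}>0$. By Step 1, the numbers $Pb_j=-a_{j-1}$ and $Pb_{j+1}=a_{j+1}$ have positive product.
\end{proof}

Let $z(x)$ be the number of sign changes of $(a_j)$ around the ring, with zeros omitted. The conclusion of Proposition \ref{nodal} implies that $z$ is constant near $x$.

\begin{theorem}\label{T2}
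Assume $W''(0)=0<U''(0)$. Let $W$ be convex or concave near $0$, and not identically zero on any neighborhood of $0$. For every $1\le k<n/2$ and $H\in\{T_k,S_k,\widetilde S_k\}$, there is a global branch through a local family of solutions with isotropy group exactly $H$.

For $S_k$ and $\widetilde S_k$, this family is $\cE=\{(x,\lambda)\in\cN:z(x)=2k\}$. Moreover, there is $\delta>0$, depending only on $U$ and $W$, such that for each $\rho\in(0,\delta]$ the branch contains a solution with $\|x\|_\infty=\rho$ and $z(x)=2k$.
\end{theorem}

\begin{proof}
Rescale time so that $U''(0)=1$. Then $D^2V(0)=I$, so (I) holds. For $H=T_k$ we have $d=1$, and Propositions \ref{glob} and \ref{red} apply. Let $H\neq T_k$. The reduction to the ring of length $\bar n$ divides $z$ and $k$ by the same factor.

Take $0<\varepsilon<\eta/4$. Choose $\delta$ so that $W'$ is monotone and $|U''-1|,|W''|\le\varepsilon$ on $[-2\delta,2\delta]$. With $\sigma=1$ in the convex case and $\sigma=-1$ in the concave case, consider
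\[
U_s=(1-s)U+sx^2/2,\qquad W_s=(1-s)W+s\sigma\varepsilon x^2/2,\qquad0\le s\le1 .
\]
These potentials keep the symmetry $G$. Let $x\in X$ be a nonzero solution for some $s$, with $\|x\|_\infty\le\delta$ and $\lambda\in J=[1-\eta/4,1+\eta/4]$. Proposition \ref{nodal} applies with $h=U_s'/\lambda-x$ and $w=W_s'/\lambda$.

By (\ref{lin}), $\|Qx\|_\infty\le C\eta\|x\|_\infty$. We may take $\eta$ so small that
\[
\|x\|_\infty\le2\max_j|a_j|\le Cr(x).
\]
Applying $P$ to (\ref{eq}) gives $|(\lambda-1)a_j|\le C\varepsilon\|x\|_\infty$, so $|\lambda-1|\le C\varepsilon$. Fix $\varepsilon$ so that this keeps $\lambda$ in the interior of $J$. Neither $\varepsilon$ nor $\delta$ depends on $n$.

For small $r$, the triples $(x,\lambda,s)$ as above with $r(x)=r$ and $z(x)=2k$ therefore form a compact, relatively open set of zeros of the homotopy. At $s=0$ this set is $\cE_r$. At $s=1$ the equation is linear, and its solutions with $\lambda\in J$ are
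\[
x\in X_{m,1},\qquad\lambda=1+2\sigma\varepsilon(1-c_m).
\]
They have $2m$ sign changes. So only two multiples of $\phi$ remain, at a simple eigenvalue. As in Proposition \ref{red}, their total degree is $\pm2$. Hence $\deg\cE=\pm2$, and there is a global branch $\cC$ through $\cE$.

A symmetry of $x$ fixes $a\cos t$, so its time shift lies in $\pi\mathbb Z$. If $\zeta^ia=\pm a$, the group generated by $\zeta^i$ permutes the $2k$ sign changes freely. Its order divides $\gcd(2k,n)\le2$. By Proposition \ref{modes}(b), the isotropy group is exactly $H$.

Finally, let $O$ be the set of solutions in $\cS$ with $\lambda\in J$, $\|x\|_\infty<\rho$ and $z(x)=2k$. It is open in $\cS$, and its boundary points have $\|x\|_\infty=\rho$ and $z(x)=2k$. If $\cC$ missed this boundary, then $\cC\subset O$. The set $\cC\setminus\cE$ would then be closed, bounded and away from $x=0$, hence compact. This is a contradiction.
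\end{proof}

\begin{remark}
For $k=n/2$ and $k=n$ the problem reduces to a ring of two oscillators or one, and there is a single linear wave. Then $d\le2$, and $d=1$ if $W''(0)=0$. The proof of Theorem \ref{T1} gives the corresponding statements for one branch.
\end{remark}

\section{Counterexamples}

B\"ohme \cite{Bo} showed that bifurcation for smooth gradient maps need not produce continua. We show that such behavior occurs within the class (\ref{Ec}).

\begin{theorem}\label{T3}
Each of the following occurs for suitable even potentials with $D^2V(0)$ invertible.

(a) The potentials are polynomials, $n=5$, $U''(0),W''(0)>0$, and all frequencies are non-resonant. The branch with group $\widetilde S_1$ is bounded, and joins $\nu_1$ to $\nu_2$.

(b) The potentials are $C^\infty$, $n=5$, and $W''(0)=0<U''(0)$. No connected set of nonzero solutions fixed by $\widetilde S_1=\widetilde S_2$ accumulates at $p$.

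(c) $U$ is $C^\infty$, $W=x^2/2$, $n=6$ and $\nu_1>0$. No connected set of solutions with isotropy group exactly $T_1$ accumulates at $p$.
\end{theorem}

\begin{proof}
\emph{Averaging.} Let $U_0,W_0$ be quadratic. Suppose that their kernel in $X$ at $\lambda_*>0$ is spanned by orthogonal functions $\phi_1,\phi_2$, with harmonics $l_1,l_2$. For odd $C^1$ functions $u,w$, put
\[
U'=U_0'+\varepsilon u,\qquad W'=W_0'+\varepsilon w,\qquad x=z_1\phi_1+z_2\phi_2+v,
\]
with $v$ orthogonal to the kernel. Let $z=(z_1,z_2)$ range over a fixed large disc, and $\lambda$ over a fixed small interval around $\lambda_*$.

For small $\varepsilon$, the contraction principle solves the equations orthogonal to the kernel for a unique $v$ with $\|v\|\le1$. It satisfies $v=O(\varepsilon|z|)$ and $\partial_zv=O(\varepsilon)$. The remaining equations are
\[
l_i^2(\lambda-\lambda_*)z_i=\varepsilon G_i^\varepsilon(z,\lambda),\qquad i=1,2 .
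\]
Here $G_i^\varepsilon\to G_i$ in $C^1$ with respect to $z$, uniformly in $\lambda$, and $G_i(z)$ is the $\phi_i$-coefficient of the perturbing force at $z_1\phi_1+z_2\phi_2$. Nonzero solutions thus have $z\neq0$, $\lambda=\lambda_*+O(\varepsilon)$ and $D^\varepsilon=0$, where
\[
D^\varepsilon=l_1^2z_1G_2^\varepsilon-l_2^2z_2G_1^\varepsilon
\longrightarrow D=l_1^2z_1G_2-l_2^2z_2G_1 .
\]
In particular, connected sets of solutions are trapped by any closed curve in the $z$-plane on which $D\neq0$.

\emph{Repetition at small scales.} Let $R-1$ exceed all values of $|x_j|$ and $|x_j-x_{j-1}|$ in the region above. Multiply smooth $u,w$ by an even cutoff that is supported in $c\le|x|\le R$ and equals one on $2c\le|x|\le R-1$. Near zero we take it of the form $\chi(x/c)$. As $c\to0$, the resulting change in $G_i$ tends to zero uniformly. For the cut-off functions, put
\begin{equation}\label{scales}
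U'=U_0'+\sum_{i\geq1}\varepsilon_is_i\,u(x/s_i),\qquad s_i=(c/R)^i,\quad\varepsilon_i=e^{-i^2},
\end{equation}
and define $W'$ likewise. The sums are $C^\infty$ and flat at $0$. After the substitution $x\mapsto s_ix$ we recover the preceding problem with $\varepsilon=\varepsilon_i$, and with $u,w$ changed by $o(1)$ in $C^1[-R,R]$.

(a) and (b). Take $U_0=x^2/2$ and $W_0=0$. The elements of $X$ have the form $(0,x_1,x_2,-x_2,-x_1)$, and the kernel is given by $x_i=z_i\cos t$. Put $\bar u(s)=P[u(s\cos t)]$, and define $\bar w$ likewise. Then $D=D_1+D_2$, where
\begin{align*}
D_1&=z_1\bar u(z_2)-z_2\bar u(z_1),\\
D_2&=z_1\bar w(2z_2)-z_2\bar w(z_1)+(z_1+z_2)\bar w(z_2-z_1).
\end{align*}
Let $\gamma$ be the polygonal path with vertices
\[
(1,0),\ (1,6),\ (0,6),\ (0,5),\ (-2,5),\ (-2,0),\ (-1,0).
\]
For $\bar u=Ms\cos\pi s$ with $M>0$, the function $D_1=Mz_1z_2(\cos\pi z_2-\cos\pi z_1)$ is nonnegative on $\gamma$. It vanishes there only on the axes and at
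\[
(1,1),\ (1,3),\ (1,5),\ (-1,5),\ (-2,4),\ (-2,2).
\]
Take $\bar w$ smooth and odd, negative on $[1,2]$ and positive on $[5,6]$, with $\bar w'(0)>0$ and
\[
\bar w(1)=\bar w(4)=-2,\quad\bar w(2)=-1,\quad\bar w(6)=\bar w(10)=4,\quad\bar w(8)=0 .
\]
At the six points $D_2$ equals $1,6,2,2,4,2$. On the axes it equals $-z_1\bar w(z_1)$ or $z_2\bar w(z_2)$, which is positive on $\gamma$. So for large $M$ the even function $D$ is positive on the closed curve $\gamma\cup(-\gamma)$, which surrounds the origin.

These strict inequalities survive $C^1$ approximation of $\bar u,\bar w$ by odd polynomials. The map $u\mapsto\bar u$ multiplies each odd monomial by a positive number, so $u,w$ can be taken to be polynomials. For small $\varepsilon$ all frequencies are close to $1$, hence non-resonant. The branch from $\lambda_1$ is trapped, and the only other bifurcation point in the region is $\lambda_2$. This proves (a). With (\ref{scales}), connected sets are trapped at every small scale $s_i$, which proves (b).

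(c) Take $W_0=x^2/2$ and $U_0''=-5/8$, so that $\lambda_1=3/8$ and $\lambda_3=9\lambda_1$. The kernel is spanned by $\phi_1=\cos(t+j\theta)$ and $\phi_2=\cos3(t+j\theta)$. For $u=x^3-x$ and $w=0$,
\[
G_1=\tfrac34(z_1^3+z_1^2z_2+2z_1z_2^2)-z_1,\qquad
G_2=\tfrac14(z_1^3+6z_1^2z_2+3z_2^3)-z_2 .
\]
Therefore
\[
4D/z_1=z_1^3+z_2(32-B(z)),\qquad B=21z_1^2+27z_1z_2+51z_2^2 .
\]
The form $B$ is positive definite. Let $\gamma$ consist of the arc $B=16$ in the closed first quadrant, the arc $B=64$ in the closed fourth quadrant, and the segment of the $z_1$-axis joining them. Then $D/z_1>0$ on $\gamma$.

The derivatives of the cut-off functions are uniformly bounded, and a nonzero trigonometric polynomial has finitely many zeros. So as $c\to0$, the change in $G_i$ tends to zero in $C^1$ on compact sets of $z\neq0$. When $z_1=0$, uniqueness makes $v$ periodic with period $2\pi/3$, so $G_1^\varepsilon=D^\varepsilon=0$. It follows that $D^\varepsilon/z_1>0$ on $\gamma$ for small $c$ and $\varepsilon$.

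Now use (\ref{scales}). Small solutions with isotropy group exactly $T_1$ avoid the axis $z_1=0$ and the curves $\pm s_i\gamma$, for all large $i$. Hence no connected set of them accumulates at $p$.
\end{proof}

\section{Applications}

\subsection{Coupled pendula}

Both potentials are even and analytic, so Theorem \ref{T1} applies even if the Hessian is singular. Here the global property holds without exception.

\begin{proposition}
Let $U=\pm\omega^2(1-\cos x)$ with $\omega>0$, let $W=x^2/2$, and let $\lambda_k>0$. For each of the three groups $H$, there is a connected subset of $\cS$ that contains solutions with isotropy group exactly $H$ tending to $p$, and is unbounded or reaches a bifurcation point other than $p$.
\end{proposition}

\begin{proof}
We may assume $d\geq2$. Let $\langle\cdot\rangle$ denote the mean over $j$ and $t$. Expanding $\Psi_r$ gives
\[
g_r(e)=\mathrm{const}+\alpha r^2\langle e^4\rangle+O(r^4)\quad\text{in }C^2(\Sigma),\qquad\alpha\neq0 .
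\]
We claim that the short points are nondegenerate for $\langle e^4\rangle$. Let $\phi_i$ span the modes of $N$, with $\langle\phi_i^2\rangle=1$ and harmonics $l_i$. At the short point in the direction of $\phi_i$, the Hessian is diagonal, since for $d=3$ we have $l'\pm1\neq2l$ and $l\pm1\neq2l'$. Its entry in the direction of $\phi_m$ vanishes only if
\begin{equation}\label{ratio}
(l_m/l_i)^2=3\langle\phi_i^2\phi_m^2\rangle/\langle\phi_i^4\rangle .
\end{equation}

For traveling waves the right side is $2$. For standing waves, write $\phi_i=\sqrt2\,\xi_i\cos l_it$. Each $\xi_i^2$ equals $1$ or $1\pm\cos((2j+\iota)\vartheta_i)$, where $\iota\in\{0,1\}$ is fixed and the $\vartheta_i\in(0,\pi)$ are distinct multiples of $2\pi/n$. Hence
\[
2\langle\xi_i^2\xi_m^2\rangle\in\{1,2,3\},\qquad\langle\xi_i^4\rangle\in\{1,\tfrac32,2\}.
\]
The right side of (\ref{ratio}) is the quotient of these numbers. The only rational square among such quotients is $1$, while $l_m\neq l_i$. This proves the claim.

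So the solutions in $\cN$ that are not short form a local family $\cE$. The function $g_r$ is even, and the $d-1$ short points of $\mathbb{RP}^{d-1}$ have index $\pm1$. The Euler characteristic is $d-2$, so the other critical points have odd total index. Thus $\deg\cE\neq0$, and there is a global branch through $\cE$. If it returns to $p$ outside $\cE$, it contains a short arc and hence the whole short branch, which satisfies the stated alternative.
\end{proof}

\subsection{FPU and Toda lattices}

Let $U=0$ and $W''(0)>0$. The kernel of $D^2V(0)$ is spanned by $(1,\dots,1)$. The group $H$ contains an element with spatial part $\zeta^i\kappa_-$, which changes the sign of this vector, so (I) holds.

A resonance means $1-c_m=l^2(1-c_k)$ with $l\geq2$. By Proposition \ref{cos}, $c_k$ and $c_m$ are then rational. On the reduced ring this leaves only $n=6$, $m=3$, $l=2$, which is excluded by parity. Hence $d=1$, and the three global branches exist for every $n$, every $1\le k<n/2$ and every such $W\in C^2$.

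\subsection{Newton's cradle}

The Hertz potential is $C^2$, convex, and not identically zero near $0$. Theorem \ref{T2} gives $3\lfloor(n-1)/2\rfloor$ local families, no two related by a symmetry, and a global branch through each of them.

It is essential here to use $\kappa_-$. If a solution satisfies $x_{-j}=x_j$, then comparing the equations at $j$ and $-j$ shows that
\[
W'(b_j)+W'(-b_j)=-|b_j|^{3/2},\qquad b_j=x_j-x_{j-1},
\]
is independent of $j$. For odd $n$ we have $b_{(n+1)/2}=0$, so all the beads move together. Thus the symmetry $x_{-j}=x_j$, stated for the cradle in \cite{GA}, gives only synchronous motions on odd rings.

\section*{Appendix}

Relations among roots of unity were applied to FPU resonances in \cite{Ri}. We use the following part of Theorem 7 of Conway and Jones \cite{CJ}. Take at most three distinct rational multiples of $\pi$ in $(0,\pi/2)$. Suppose that a nontrivial rational combination of their cosines is rational, and that no proper subset has this property. Then the relation is proportional to $\cos\frac\pi3=\frac12$, to
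\begin{equation}\label{five}
\cos\tfrac\pi5-\cos\tfrac{2\pi}5=\tfrac12,
\end{equation}
or to a relation among three cosines with coefficients $\pm1$.

\begin{proposition}\label{cos}
Let $y_1,y_2,y_3$ be distinct cosines of rational multiples of $\pi$. Suppose that $\sum\alpha_iy_i=\sum\alpha_i=0$ for rational $\alpha_i$, not all zero. Then the $y_i$ are all rational, or they are $y,0,-y$ in some order.
\end{proposition}

\begin{proof}
All $\alpha_i$ are nonzero, because the $y_i$ are distinct. Let $A$ be the set of irrational numbers among the $|y_i|$, and suppose that it is not empty.

If $A$ has one element, the irrational terms must cancel. So two of the numbers are $y$ and $-y$, with equal coefficients, and the third is their mean $0$.

If $A$ has two elements, the irrational terms form a nonzero multiple of the left side of (\ref{five}). Their sum is not zero, so one of the numbers, say $y_3$, is rational. Then $|\alpha_1|=|\alpha_2|$, and $\alpha_3\neq0$ forces $\alpha_1=\alpha_2$. This gives $y_3=(y_1+y_2)/2=\pm1/4$, which is not the cosine of a rational multiple of $\pi$.

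If $A$ has three elements, the relation is not minimal, since three coefficients $\pm1$ cannot add up to zero. So $A$ contains the two cosines in (\ref{five}). Its third element then lies in $\mathbb Q+\mathbb Q\cos\frac\pi5$. This is a minimal relation between two cosines different from (\ref{five}), a contradiction.
\end{proof}

\end{document}
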